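\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bits}{\{0,1\}}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathop{\mathbf E}}
\newcommand{\hash}{\mathsf H}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\bias}{\mathrm{bias}}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\eps}{\varepsilon}

\title{Optimal Quantum Time-Space Tradeoffs for Universal Hashing, with Exponentially Few Exceptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

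\begin{document}
\maketitle

Beame, Holman, and Kornerup recently showed that most functions in a strongly universal hash family from $n$ bits to $m$ bits need $\Omega(mn/S)$ quantum queries in space $S$. At logarithmic space their theorem exempts an inverse-polynomial fraction of the family, and they left open whether this is necessary. We show that it is not. The bound holds for all $S$ at once outside a $2^{-(1-\eps)n}$ fraction of the family, and this exponent is optimal.

We also remove the hypothesis of pairwise independence. Assuming only the Carter--Wegman collision bound, all but a $2^{-(1-\eps)(n-m)}$ fraction of the functions need
\[
\Omega\Big(n+\frac{m(n-m)}{S\,\log\frac{2n}{n-m}}\Big)
\]
queries. This is $\Omega(mn/S)$ whenever $m\le 0.99n$. For every $m<n$ we construct a universal family that attains the bound classically, so the tradeoff is exact up to a constant factor, logarithm included.

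For strongly universal families of affine maps we determine the constant too: $TS=(\frac12\pm o(1))mn$ when $\log n\ll S\ll m$. We also find the dependence on the success probability to within a logarithmic factor. As an application, multiplying by a fixed $n$-bit integer needs $\Omega(n^2/S)$ quantum queries for all but an exponentially small fraction of multipliers.

\section{Introduction}

A hash function is usually drawn once from a family and then evaluated on many inputs. It is therefore natural to ask what time and memory the chosen function needs, and how much of that cost is forced by the statistical guarantee of the family alone.

The standard route to time-space tradeoffs for functions with many outputs is due to Borodin and Cook~\cite{BC82}. One cuts the computation into short segments and shows that a segment is exponentially unlikely to produce many correct outputs. Klauck, \v{S}palek, and de Wolf~\cite{KSdW07} carried this over to quantum algorithms with a fixed output schedule. Hamoudi and Magniez~\cite{HM23} gave the first bounds for \emph{fully general} quantum algorithms, whose schedule may depend on the input. Beame, Kornerup, and Whitmeyer~\cite{BKW24} then extended Abrahamson's bounds for matrix-vector products~\cite{Abr91} to that model, which covers particular families such as Toeplitz hashing.

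Mansour, Nisan, and Tiwari~\cite{MNT93} were the first to treat an arbitrary \emph{strongly} universal (pairwise independent) family $\hash$ from $n$ bits to $m$ bits. They proved $T=\Omega(mn/S)$ for classical algorithms that receive both $h$ and $x$ as input. The best result to date is that of Beame, Holman, and Kornerup~\cite[Theorem 4.3]{BHK26}, proved with a noise operator. Put $\ell=\min(S,m/1024)$. They show that, for all but a $2^{-9\ell}$ fraction of $h\in\hash$, a fully general quantum algorithm needs $\Omega(mn/S)$ queries to compute the single function $h$ with probability $2^{-\ell}$.

The order $mn/S$ cannot be raised, since every linear map can be computed that fast. We improve the theorem in four other respects.

\begin{enumerate}
\item \emph{The exceptional set.} For $S=O(\log n)$ their theorem exempts an $n^{-O(1)}$ fraction of $\hash$. They note that their proof cannot avoid this and leave open whether it is necessary~\cite[Remark 4.7]{BHK26}. We reduce the fraction to $2^{-(1-\eps)n}$, whatever $m$ and $S$ are (Theorem~\ref{thm:main}). A fraction $2^{-n}$ is unavoidable.

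\item \emph{The hypothesis.} Both~\cite{MNT93} and~\cite{BHK26} need pairwise independence. Carter and Wegman's definition of universality~\cite{CW79} asks only that distinct inputs collide with probability at most $2^{-m}$. For such families we show that the optimal tradeoff is
\[
T=\Theta\Big(n+\frac{m\Delta}{S}\Big),\qquad \Delta=\frac{n-m}{\log(2n/(n-m))}
\]
(Theorems~\ref{thm:main} and~\ref{thm:upper}). As far as we know, both directions are new even for classical algorithms.

\item \emph{The constant.} For $\log n\ll S\ll m$ we prove $TS\ge(\frac14-o(1))mn$ for every strongly universal family. For families of affine maps over $\F_2$ we prove that the right constant is exactly $\frac12$ (Theorem~\ref{thm:constant} and Proposition~\ref{prop:vandam}).

\item \emph{The success probability.} For success probability $2^{-\ell}$ our bounds hold with $S+\ell$ in place of $S$. One might hope that $\Omega(mn/S)$ survives down to success probability $2^{-\Omega(m)}$. We disprove this, and show that $mn/(S+\ell)$ is correct up to a factor $O(\log(2n/\ell))$ (Theorem~\ref{thm:success}).
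\end{enumerate}

Two gaps remain. For strongly universal families that are not affine, we do not know whether $\frac14$ can be raised to $\frac12$. We also do not remove the logarithmic factor in item 4. The sorting theorem of~\cite{BHK26} is not considered here.

The exceptional set in~\cite{BHK26} is large because the argument for $k$ outputs takes a second moment over the inputs within distance about $k$ of a given input, and there are few of these when $k$ is small. We take second moments of Fourier coefficients, which average over the whole cube. A short application of the polynomial method~\cite{BBC01} shows that $h$ is hard as soon as the parities of its output bits have small total Fourier weight at low degrees. The collision bound alone is enough to control that weight.

\paragraph{Road-map}
Section~\ref{sec:weight} bounds the success probability of quantum query algorithms in terms of Fourier weight. Section~\ref{sec:hashing} derives the lower bounds for hashing, and Section~\ref{sec:upper} gives the families and algorithms that match them. Section~\ref{sec:other} treats integer multiplication and approximate evaluation.

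\section{Preliminaries}

Logarithms are to base 2. We identify $\bits^n$ with $\F_2^n$ and write $|z|$ for Hamming weight. For real $D\ge0$, let $\Vol(n,D)$ be the number of $z\in\bits^n$ with $|z|\le D$. For $f:\bits^n\to\mathbb C$ put $\hat f(z)=\E_x f(x)(-1)^{z\cdot x}$. The \emph{degree} of $f$ is the largest $|z|$ with $\hat f(z)\neq0$.

\begin{proposition}[Hoeffding]\label{prop:hoeffding}
For $\theta\ge0$, each of the events $|z|\le(\frac12-\theta)n$ and $|z|\ge(\frac12+\theta)n$ has probability at most $e^{-2\theta^2n}$ for uniform $z\in\bits^n$.
\end{proposition}

\begin{proposition}\label{prop:volume}
Let $1\le d\le n$, $\Delta=d/\log(2n/d)$, and $0<\theta\le1$. Then
\[
\log\Vol(n,\theta\Delta)\le\theta\,(\log(e/\theta)+2)\,d.
\]
\end{proposition}

\begin{proof}
Use $\Vol(n,D)\le(en/D)^D$ for $0<D\le n$. With $L=\log(2n/d)\ge1$ we have $\log\frac{en}{\theta\Delta}=\log\frac e\theta+\log\frac nd+\log L\le(\log\frac e\theta+2)L$.
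\end{proof}

\subsection{Space bounded quantum query algorithms}

We use the fully general model of~\cite{HM23,BKW24,BHK26}. An algorithm with space $S\ge\log n$ works on $S$ qubits. It alternates $T$ queries to $x\in\bits^n$ with arbitrary input-independent operations, which may include measurements. These operations may depend on the time step and on the function $h:\bits^n\to\bits^m$ being computed. Measurement outcomes may cause pairs $(i,y_i)$ to be written on a write-only tape that is not charged as space. The algorithm \emph{succeeds} if every $i\in[m]$ is written and every written pair agrees with $h(x)$. Success probabilities are taken over uniform $x$ and the measurements.

We allow several outputs between consecutive queries. Allowing only one, as~\cite{BHK26} does, would add at most $m$ queries to our algorithms and change none of our statements.

\begin{proposition}[\cite{BBC01}]\label{prop:poly}
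Consider a quantum algorithm with an input-independent initial state, at most $t$ queries, and no space bound. The probability that it gives any particular output on input $x$ has the form $\sum_j|\psi_j(x)|^2$, where each $\psi_j:\bits^n\to\mathbb C$ has degree at most $t$. In particular, this probability has degree at most $2t$.
\end{proposition}

\section{Fourier weight and quantum query algorithms}\label{sec:weight}

Our lower bounds use a single classical statistic of $h$.

\begin{definition}
For $h:\bits^n\to\bits^m$ and $a\in\bits^m$ let $h^a(x)=(-1)^{a\cdot h(x)}$. Define
\[
W_{k,D}(h)=\sum_{0<|a|\le k}\ \sum_{|z|\le D}\widehat{h^a}(z)^2 .
\]
\end{definition}

It is standard that a low-degree polynomial correlates only with the low-degree part of a function. The next theorem is a version of this fact for algorithms that choose adaptively which outputs to predict. A \emph{$(k,q)$-test} is a set $C\subseteq\bits^m$ of density at most $q$ whose membership depends on at most $k$ coordinates. For example, the strings consistent with a partial assignment to $k$ coordinates form a $(k,2^{-k})$-test.

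\begin{theorem}[\textbf{Fourier Weight Bound}]\label{thm:weight}
If a quantum algorithm makes at most $t$ queries to a uniform $x$ and outputs a $(k,q)$-test $C$, then
\[
\Pr[h(x)\in C]\le q+\sqrt{q\,W_{k,2t}(h)}.
\]
\end{theorem}

\begin{proof}
Let $p_C(x)$ be the probability of output $C$ on input $x$, and let $\phi_C$ be the indicator function of $C$. Then $\hat\phi_C(a)=0$ for $|a|>k$, and $\sum_a\hat\phi_C(a)^2=\hat\phi_C(0)\le q$. Put $g_a=\sum_C\hat\phi_C(a)\,p_C$. We have
\[
\Pr[h(x)\in C]=\E_x\sum_Cp_C(x)\,\phi_C(h(x))=\sum_{|a|\le k}\E_x\, g_a(x)h^a(x).
\]
The term $a=0$ is at most $q$. Each $g_a$ has degree at most $2t$ by Proposition~\ref{prop:poly}. By Parseval's identity and the Cauchy--Schwarz inequality, the other terms sum to
\[
\sum_{0<|a|\le k}\ \sum_{|z|\le2t}\hat g_a(z)\widehat{h^a}(z)\le\Big(\E_x\sum_ag_a(x)^2\Big)^{1/2}\,W_{k,2t}(h)^{1/2}.
\]
Finally, convexity gives $\sum_ag_a(x)^2\le\sum_Cp_C(x)\sum_a\hat\phi_C(a)^2\le q$ for every $x$.
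\end{proof}

\paragraph{From few queries to time-space tradeoffs}
We say that an algorithm \emph{predicts $k$ bits} of $h$ if it outputs a partial assignment to $k$ coordinates that agrees with $h(x)$. The following is the Borodin--Cook argument in the quantum form of~\cite{Aar05,KSdW07}. We include the proof because we will need its constants.

\begin{lemma}\label{lem:segments}
Let $t\ge1$ and $1\le k\le m$ be integers. Suppose that every algorithm with at most $t$ queries predicts $k$ bits of $h$ with probability less than $2^{-S-\ell}/m$. Then every space $S$ algorithm that computes $h$ with probability at least $2^{-\ell}$ makes more than $t\floor{m/k}$ queries.
\end{lemma}

\begin{proof}
Otherwise, cut the algorithm into $r=\floor{m/k}$ segments of at most $t$ queries each. In a successful run some segment writes at least $m/r\ge k$ distinct coordinates, and the first $k$ of them are correct.

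Fix a segment. On input $x$ it starts in a mixed state $\rho_x$ on $S$ qubits. Since $\rho_x\preceq I$, any event in the segment has probability at most $2^S$ times its probability from the state $I/2^S$. Started in that state, the segment is an ordinary $t$-query algorithm. So the success probability is less than $r\cdot 2^S\cdot2^{-S-\ell}/m\le2^{-\ell}$.
\end{proof}

\section{Universal Hashing}\label{sec:hashing}

A \emph{family} $\hash$ is a probability distribution on functions from $\bits^n$ to $\bits^m$, where $m\le n$. Fractions of $\hash$ are measured in this distribution. The families that we construct have rational probabilities, so they can be indexed by a uniformly random key.

\begin{definition}[\cite{CW79,WC81}]
The family $\hash$ is \emph{universal} if $\Pr_{h\sim\hash}[h(x)=h(x')]\le2^{-m}$ for all $x\neq x'$. It is \emph{strongly universal} if $(h(x),h(x'))$ is uniformly distributed for all $x\ne x'$.
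\end{definition}

The textbook family $x\mapsto((ax+b)\bmod p)\bmod2^m$, with $p>2^n$ prime and $a\neq0$, is universal but not strongly universal. The same is true of $(x',x'')\mapsto x''+Mx'$ for a random $m\times(n-m)$ matrix $M$. The second family can be computed with $O(n+m(n-m)/S)$ queries. A lower bound for universal families must therefore weaken as $m$ approaches $n$, and the following parameter measures by how much.

\begin{definition}
We say that $\hash$ has \emph{slack} $d$ if either $\hash$ is strongly universal and $d=n$, or $\hash$ is universal and $d=n-m\ge1$. In both cases we write $\Delta=d/\log(2n/d)$.
\end{definition}

Thus $\Delta=n$ in the first case. In the second case, $\Delta$ has the order of the Gilbert--Varshamov distance of a code of length $n$ and dimension $m$.

\subsection{Time-space tradeoffs for universal and strongly universal families}

The following is our main theorem.

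\begin{theorem}\label{thm:main}
For every $\eps\in(0,\frac12]$ there are $c>0$ and $m_0$ such that the following holds. Let $m\ge m_0$ and let $\hash$ have slack $d$. Then all but a $2^{-(1-\eps)d}$ fraction of $h\in\hash$ have this property: for every $S$ and every $0\le\ell\le\eps m/5$, a quantum algorithm that computes $h$ in space $S$ with probability at least $2^{-\ell}$ makes
\[
T\ge c\Big(n+\frac{m\Delta}{S+\ell}\Big)
\]
queries.
\end{theorem}

The case $d=n$, $\eps=\frac12$ contains~\cite[Theorem 4.3]{BHK26}. For strongly universal families the exceptional fraction cannot go below $2^{-n}$. Indeed, the first $m$ bits of $ax+b$ over $\F_{2^n}$ form such a family, and its members with $a=0$ are constant.

With a smaller constant in the exponent of the exceptional fraction, we can specify the leading constant of the tradeoff.

\begin{theorem}\label{thm:constant}
For every $\eps>0$ there are $c>0$ and $m_0$ such that the following holds. Let $m\ge m_0$ and let $\hash$ be strongly universal. Put $\kappa=\frac12$ if the members of $\hash$ are affine over $\F_2$, and $\kappa=\frac14$ otherwise. Then all but a $2^{-cn}$ fraction of $h\in\hash$ have this property: whenever $S+\ell\le cm$, a quantum algorithm that computes $h$ in space $S$ with probability at least $2^{-\ell}$ makes
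\[
T\ge(\kappa-\eps)\frac{mn}{S+\ell+\log m}
\]
queries.
\end{theorem}

We prove Theorem~\ref{thm:constant} in Section~\ref{sec:constant}. Theorem~\ref{thm:main} follows from the next lemma, which is proved in Section~\ref{sec:key}.

\begin{lemma}\label{lem:key}
For every $\eps\in(0,\frac12]$ there is an $\alpha\in(0,1)$ such that the following holds for all sufficiently large $m$. If $\hash$ has slack $d$, then all but a $2^{-(1-\eps)d}$ fraction of $h\in\hash$ satisfy both of these conditions:
\begin{itemize}
\item[(a)] Every algorithm with at most $\alpha n$ queries outputs $h(x)$ with probability less than $2^{-\eps m/5}$.
\item[(b)] If $\alpha\Delta\ge1$, then $W_{\alpha m,2\alpha\Delta}(h)\le1$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} using Lemma~\ref{lem:key}]
Let $h$ satisfy (a) and (b). By (a) we have $T>\alpha n$, so it remains to show that $T=\Omega(m\Delta/(S+\ell))$. Put $k=\ceil{5(S+\ell)}$. If $\alpha\Delta<1$ or $k>\alpha m$, then $m\Delta/(S+\ell)=O(n/\alpha)$ and we are done.

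Otherwise put $t=\floor{\alpha\Delta}\ge\alpha\Delta/2$. By (b) and Theorem~\ref{thm:weight}, an algorithm with $t$ queries predicts $k$ bits with probability at most $2^{1-k/2}$. This is less than $2^{-2S-\ell}\le2^{-S-\ell}/m$, because $S\ge\log m>2$. Lemma~\ref{lem:segments} gives $T>t\floor{m/k}\ge\alpha m\Delta/(4k)$.
\end{proof}

\subsection{The Fourier weight of hash functions and the proof of Lemma~\ref{lem:key}}\label{sec:key}

Pairwise independence spreads the expected Fourier weight of each $h^a$ evenly. Universality does the same, up to a factor of 2, once we sum over $a$. For linear families, part (ii) below is essentially the duality between universal and dual universal hashing of Tsurumaru and Hayashi~\cite{TH13}.

\begin{lemma}\label{lem:flat}
Let $k,D\ge0$.
\begin{itemize}
\item[(i)] If $\hash$ is strongly universal, then $\E_hW_{k,D}(h)\le2^{-n}\,\Vol(m,k)\,\Vol(n,D)$.
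\item[(ii)] If $\hash$ is universal, then $\E_hW_{k,D}(h)\le2^{m+1-n}\,\Vol(n,D)$.
\end{itemize}
\end{lemma}

\begin{proof}
For all $a$ and $z$,
\begin{equation}\label{eq:square}
\widehat{h^a}(z)^2=2^{-2n}\sum_{x,x'}h^a(x)h^a(x')(-1)^{z\cdot(x+x')}.
\end{equation}
If $\hash$ is strongly universal and $a\ne0$, the terms with $x\ne x'$ have mean zero. Hence $\E_h\widehat{h^a}(z)^2=2^{-n}$, which gives (i).

For (ii), note that $\sum_{a\neq0}h^a(x)h^a(x')$ equals $2^m-1$ if $h(x)=h(x')$, and equals $-1$ otherwise. For $x\neq x'$ put $g(x,x')=1-2^m\Pr_h[h(x)=h(x')]$, which is nonnegative by universality. Summing~\eqref{eq:square} over $a\neq0$ gives
\[
\E_h\sum_{a\ne0}\widehat{h^a}(z)^2=\frac{2^m-1}{2^n}-2^{-2n}\sum_{x\neq x'}g(x,x')(-1)^{z\cdot(x+x')}.
\]
The left side is nonnegative, so the case $z=0$ shows that $2^{-2n}\sum_{x\ne x'}g(x,x')\le2^{m-n}$. Therefore the right side is at most $2^{m+1-n}$ for every $z$. Now sum over $|z|\le D$.
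\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
By Proposition~\ref{prop:volume} we can choose $\alpha\le\eps/4$, depending only on $\eps$, so that
\[
\Vol(n,2\alpha\Delta)\le2^{\eps d/4}\qquad\text{and}\qquad\Vol(m,\alpha m)\le\Vol(n,2\alpha n)\le2^{\eps n/4}.
\]
Let $\eta=\frac12\cdot2^{-(1-\eps)d}$. We show that each condition fails with probability at most $\eta$.

\emph{Condition (b).} For either kind of family, Lemma~\ref{lem:flat} gives $\E_hW_{\alpha m,2\alpha\Delta}(h)\le2^{1+\eps d/2-d}$. If $\alpha\Delta\ge1$, then $d\ge\Delta\ge4/\eps$ and this expectation is at most $\eta$. Apply Markov's inequality.

\emph{Condition (a) when $d=n$.} Let $h'$ consist of the first $m'=\floor{\eps m/2}$ bits of $h$. These functions also form a strongly universal family, so $\E_hW_{m',2\alpha n}(h')\le2^{3\eps n/4-n}\le\eta$ for large $m$. Except with probability $\eta$ this weight is at most 1. Theorem~\ref{thm:weight} then bounds the probability of outputting $h'(x)$ by $2^{1-m'/2}<2^{-\eps m/5}$.

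\emph{Condition (a) when $d=n-m$.} Here $\eps n/4\le\eps d+m/4$, so $\E_hW_{m,2\alpha n}(h)\le2^{2+m/4}\eta$. For $m\ge8$, this weight is at most $2^{m/2}$ except with probability $\eta$. Theorem~\ref{thm:weight} with $q=2^{-m}$ then bounds the probability of outputting $h(x)$ by $2^{-m}+2^{-m/4}<2^{-\eps m/5}$.
\end{proof}

\subsection{The leading constant}\label{sec:constant}

Theorem~\ref{thm:weight} stops being useful at $t=n/4$, since degree $2t$ then reaches the bulk of the spectrum. For affine maps we can continue to $t=n/2$. Their optimal success probability is governed by the number of low-weight vectors in a coset, in the spirit of Zhandry~\cite{Zha15}, and the Johnson bound controls that number.

\begin{lemma}\label{lem:affine}
Let $0<\eps<\frac12$, and let $h(x)=Ax+y$ satisfy $W_{k,(1/2-\eps^2)n}(h)<1$. Then an algorithm with $t\le(\frac12-\eps)n$ queries predicts $k$ bits of $h$ with probability at most $2^{-k}/(2\eps^2)$.
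\end{lemma}

\begin{proof}
We have $h^a(x)=\pm(-1)^{(A^{\mathsf T}a)\cdot x}$. So the hypothesis says that $|A^{\mathsf T}a|>(\frac12-\eps^2)n$ whenever $0<|a|\le k$. Fix a partial assignment $\tau$ to $k$ coordinates. The corresponding rows of $A$ span a $k$-dimensional space $U$ whose nonzero vectors all have weight above $(\frac12-\eps^2)n$.

Suppose that a coset of $U$ contains $L$ vectors of weight at most $t$. Write them as $s_1,\dots,s_L\in\{\pm1\}^n$, with $+1$ standing for $0$. Then $\langle s_i,\mathbf 1\rangle\ge2\eps n$, and $\langle s_i,s_j\rangle\le2\eps^2n$ for $i\ne j$. By the Cauchy--Schwarz inequality,
\[
(2\eps nL)^2\le n\,\Big\|\sum_is_i\Big\|^2\le n\,(Ln+2\eps^2nL^2),
\]
so $L\le1/(2\eps^2)$.

The indicator that $h(x)$ agrees with $\tau$ is $I_\tau(x)=2^{-k}\sum_{u\in U}\pm(-1)^{u\cdot x}$. Hence, for any $\psi$ of degree at most $t$,
\[
\E_xI_\tau(x)|\psi(x)|^2\le2^{-k}\sum_{u\in U}\sum_z|\hat\psi(z)||\hat\psi(z+u)|
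=2^{-k}\sum_{Z}\Big(\sum_{z\in Z}|\hat\psi(z)|\Big)^2\le\frac{2^{-k}}{2\eps^2}\E_x|\psi(x)|^2,
\]
where $Z$ ranges over the cosets of $U$. Sum this over all $\tau$ and over the functions $\psi_j$ that Proposition~\ref{prop:poly} assigns to output $\tau$. The quantities $\E_x|\psi_j(x)|^2$ add up to at most 1, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
We may assume $\eps<\frac14$, and it suffices to prove the bound with $\kappa-O(\eps)$ in place of $\kappa-\eps$. Put $D=(\frac12-\eps^2)n$. By Lemma~\ref{lem:flat}(i), Proposition~\ref{prop:hoeffding}, and Markov's inequality,
\[
\Pr_h\big[W_{2cm,D}(h)>2^{-2cm}\big]\le2^{2cn}\,\Vol(n,2cn)\,e^{-2\eps^4n}.
\]
By Proposition~\ref{prop:volume}, this is at most $2^{-cn}$ for a small enough $c\le\eps$. Fix any $h$ outside this event.

Let $L=1/(2\eps^2)$, $t=\floor{(\kappa-\eps)n}$, and $k=\ceil{S+\ell+\log m+\log L}+1$. For large $m$ we have $k\le2cm$ and $k\le(1+\eps)(S+\ell+\log m)$. We claim that $t$ queries predict $k$ bits with probability at most $L2^{-k}$. For $\kappa=\frac12$ this is Lemma~\ref{lem:affine}. For $\kappa=\frac14$ we have $2t\le D$ and $W_{k,2t}(h)\le2^{-k}$, so Theorem~\ref{thm:weight} gives $2^{1-k}\le L2^{-k}$.

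Since $L2^{-k}<2^{-S-\ell}/m$, Lemma~\ref{lem:segments} gives $T>t\floor{m/k}\ge(1-2\eps)tm/k$, as required.
\end{proof}

\section{Matching upper bounds}\label{sec:upper}

In this section $C_0$ is a sufficiently large absolute constant.

\subsection{An optimal universal family for every output length}

\begin{theorem}\label{thm:upper}
Let $1\le m<n$, $d=n-m$, and $\Delta=d/\log(2n/d)$. There is a universal family of linear maps from $\bits^n$ to $\bits^m$ such that, for every $S\ge C_0\log n$, every member has a deterministic classical algorithm with space $S$ and $O(n+m\Delta/S)$ queries.
\end{theorem}

The algorithm keeps $\ceil{S/2}$ running parities at a time, which has the following cost.

\begin{observation}\label{obs:cost}
Suppose that each of $r$ output bits is the sum of at most one input bit and a linear form in a common set of $s$ input bits. Then these outputs can be computed in space $S\ge C_0\log n$ with $r+s\ceil{2r/S}$ queries.
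\end{observation}

A sparse random matrix hashes well only those differences that have about as many ones as zeros. We therefore first apply a dense map to a short prefix of the input, chosen so that all nonzero vectors in its kernel are of this kind. That map beats the collision bound by a factor of about $1-2^{-d}$, and this margin pays for the error of the sparse part.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If $d\ge n/2^{12}$, then $\Delta=\Omega(n)$ and a uniformly random matrix suffices by Observation~\ref{obs:cost}. So assume $n/d>2^{12}$, and put
\[
N=\ceil{\sqrt{nd}},\qquad\delta=2^{-d},\qquad\beta=(d/n)^{1/8},\qquad b=\Big\lceil\frac{6(d+1+\log n)}{\log(n/d)}\Big\rceil .
\]
Then $d+2\le N<n\le2m$, $b\le n$, and $b=O(\Delta+\log n)$. Call $v\in\F_2^N$ \emph{balanced} if $\big|1-2|v|/N\big|\le\beta$.

\begin{claim}\label{claim:kernel}
There is a random $d$-dimensional subspace $V\subseteq\F_2^N$ whose nonzero vectors are always balanced, such that $\Pr[v\in V]\le2^{d-N}(1-\delta/2)$ for every $v\neq0$.
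\end{claim}

\begin{proof}[Proof of Claim]
We have $\beta^2N\ge d(n/d)^{1/4}\ge8d$. By Proposition~\ref{prop:hoeffding}, at most a $2e^{-4d}$ fraction of $\F_2^N$ is unbalanced. A uniformly random $d$-dimensional subspace contains a given $v\ne0$ with probability $(2^d-1)/(2^N-1)\le2^{d-N}$. It therefore contains a nonzero unbalanced vector with probability at most $2^{d+1}e^{-4d}\le\delta/4$. Condition on this not happening. Since $2^{-N}\le\delta/4$,
\[
\Pr[v\in V]\le2^{d-N}\frac{1-\delta}{(1-\delta/4)^2}\le2^{d-N}\frac{1-\delta}{1-\delta/2}\le2^{d-N}(1-\delta/2).\qedhere
\]
\end{proof}

\begin{claim}\label{claim:sparse}
There is a random $(n-N)\times N$ matrix $M$ with two properties. Its rows split into $\ceil{(n-N)/b}$ blocks, each with at most $b$ rows and at most $8b$ nonzero columns. Moreover, $\Pr[Mv=y]\le e^{\delta/2}2^{N-n}$ for every balanced $v$ and every $y$.
\end{claim}

\begin{proof}[Proof of Claim]
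Fix a $b\times8b$ matrix $G$ in which every nonempty sum of rows has weight at least $2b$. One exists, because by Proposition~\ref{prop:hoeffding} a random matrix fails with probability at most $2^be^{-b}<1$. For a block of $b'\le b$ rows, choose $i_1,\dots,i_{8b}\in[N]$ uniformly and independently. Let the block send $v$ to the first $b'$ entries of $G(v_{i_1},\dots,v_{i_{8b}})^{\mathsf T}$. Different blocks use independent choices.

If $v$ is balanced, the signs $(-1)^{v_{i_j}}$ are independent and have means of absolute value at most $\beta$. So every nontrivial character of the block's output has mean of absolute value at most $\beta^{2b}=(d/n)^{b/4}$. By Fourier inversion and the inequality $2\le(n/d)^{1/12}$, the block takes any given value with probability at most
\[
2^{-b'}\big(1+2^b(d/n)^{b/4}\big)\le2^{-b'}\big(1+(d/n)^{b/6}\big)\le2^{-b'}\big(1+\delta/(2n)\big).
\]
Multiply over the blocks, of which there are at most $n$.
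\end{proof}

Choose $V$ and $M$ independently. Let $A$ be an $(N-d)\times N$ matrix with kernel $V$, in reduced row echelon form. For $x'\in\F_2^N$ and $x''\in\F_2^{n-N}$ define
\[
h(x',x'')=(Ax',\ x''+Mx')\in\F_2^m.
\]

Since $h$ is linear, universality means that each nonzero $(v,v'')$ lies in its kernel with probability at most $2^{-m}$. If $v$ is zero or unbalanced, this probability is zero. Otherwise, the two claims bound it by $2^{d-N}(1-\delta/2)\cdot e^{\delta/2}2^{N-n}\le2^{-m}$.

We now count queries using Observation~\ref{obs:cost}. Each row of $A$ involves only its pivot and the $d$ non-pivot columns. So $Ax'$ costs $O(n+Nd/S)$ queries, and $Nd=O(nd\sqrt{d/n})=O(n\Delta)$. Each of the $O(n/b)$ blocks of $x''+Mx'$ costs $O(b+b^2/S)$ queries. Since $S\ge\log n$ and $n\le2m$, the total is $O(n+m\Delta/S)$.
\end{proof}

\subsection{The constant $1/2$ is attained}

\begin{proposition}\label{prop:vandam}
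If $S/\log n\to\infty$ and $S/m\to0$, then every affine map from $\bits^n$ to $\bits^m$ can be computed in space $S$, with error $o(1)$, using $(\frac12+o(1))mn/S$ quantum queries.
\end{proposition}

\begin{proof}
We use van Dam's interrogation algorithm~\cite{vD98} on a block $y$ of $s$ input bits. It prepares the uniform superposition of all $z\in\bits^s$ with $|z|\le t$, applies the phase $(-1)^{z\cdot y}$ using $t$ queries, and measures in the Hadamard basis. This takes $O(s+\log n)$ qubits and returns $y$ with probability $\Vol(s,t)/2^s$.

Take $s=\ceil{\sqrt{S\log n}}$ and $t=\ceil{s/2+\sqrt{2s\ln n}}=(\frac12+o(1))s$. The error per block is at most $n^{-4}$. One pass over the $\ceil{n/s}$ blocks accumulates $S-O(s)=(1-o(1))S$ output bits and costs $(\frac12+o(1))n$ queries. We need $(1+o(1))m/S$ passes, and they read at most $n^2$ blocks in all.
\end{proof}

\subsection{Small success probability}

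\begin{theorem}\label{thm:success}
Let $C_0\log n\le\ell\le m\le n$. There is a strongly universal family of affine maps in which all but a $2^{-\Omega(\ell)}$ fraction of the members can be computed with probability at least $2^{-\ell}$ by a classical algorithm that uses space $O(\log n)$ and $O(mn\log(2n/\ell)/\ell)$ queries.
\end{theorem}

We follow Dvir's idea for non-rigid generator matrices of good codes~\cite{Dvi16}, and add a sparse random matrix to a random matrix of low rank. The algorithm gambles that the low-rank part vanishes on its input. Further work is needed to make the family exactly pairwise independent.

\begin{proof}
For a random $m\times n$ matrix $A$ and nonzero $a\in\F_2^m$, $v\in\F_2^n$, let $\bias(a,v)=\E(-1)^{a^{\mathsf T}Av}$. If all these biases vanish, then $Av$ is uniform for every $v\neq0$. In that case $x\mapsto Ax+y$, with $y$ uniform and independent of $A$, is strongly universal.

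Let $\lambda=\floor{\ell/2}$, $b=\ceil{\log n}$, and $u=\lambda/(2b)$. Split $[m]$ into $g=\ceil{m/b}$ groups of size at most $b$, and let $\|a\|$ be the number of groups on which $a$ is nonzero. For each integer $j\ge0$, at most $(g2^b)^j\le2^{2bj}$ vectors have $\|a\|\le j$. By Proposition~\ref{prop:volume} there is a $w=\Theta(\ell/\log(2n/\ell))$ with $w\le\ell$ and $\Vol(n,w)\le2^\lambda$.

Given fewer than $2^\lambda$ nonzero vectors, a random linear map to $\F_2^\lambda$ vanishes on none of them with positive probability. We can therefore fix a $\lambda\times n$ matrix $B$ and an $m\times\lambda$ matrix $R$ such that
\[
Bv\neq0\ \text{ for }0<|v|\le w,\qquad a^{\mathsf T}R\ne0\ \text{ for }0<\|a\|\le u.
\]

Let $\rho_0=6b/w+2\ln(2en/w)/u$, which is $O(b\log(2n/\ell)/\ell)$. Let $\rho$ be the minimum of 1 and a rational number in $[\rho_0,2\rho_0]$. Build a random $m\times n$ matrix $E$ as follows. Independently for each group and each column, \emph{select} that pair with probability $\rho$. Fill the selected positions with uniform bits and all others with zeros. With $Y$ and $Z$ independent uniform matrices, let $\mu$ be the distribution of
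\[
A=E+RY+ZB.
\]

\emph{The biases under $\mu$ are small.} Because of $Y$ and $Z$, $\bias(a,v)$ is zero unless $a^{\mathsf T}R=0$ and $Bv=0$. In that case $j=\|a\|>u$ and $i=|v|>w$, and
\[
0\le\bias(a,v)=(1-\rho)^{ij}\le e^{-\rho_0(wj+ui)/2}\le2^{-3bj}\Big(\frac{w}{2en}\Big)^i .
\]
There are at most $(en/w)^i$ vectors of weight $i>w$. So the sum $\sigma$ of all the biases satisfies
\[
\sigma\le\sum_{j>u}2^{-bj}\sum_{i\ge1}2^{-i}\le2^{1-\lambda/2}.
\]

\emph{Cancelling the biases.} If $\sigma=0$, we draw $A$ from $\mu$. Otherwise let $\mu'$ be the distribution whose density relative to the uniform distribution on matrices is
\[
1-\frac1\sigma\sum_{a\neq0,\ v\ne0}\bias(a,v)(-1)^{a^{\mathsf T}Av}.
\]
This function is nonnegative by the definition of $\sigma$. The characters in the sum are distinct and nontrivial. So the function has mean 1, and the biases under $\mu'$ are $-\bias(a,v)/\sigma$. We draw $A$ from $(\mu+\sigma\mu')/(1+\sigma)$, under which every bias is zero.

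\emph{The algorithm.} Except with probability $\sigma$, the matrix $A$ is drawn from $\mu$. The expected number of selected pairs is $\rho gn\ge n$. By a Chernoff bound, their number is at most $2\rho gn=O(mn\log(2n/\ell)/\ell)$ except with probability $e^{-n/3}$. The algorithm outputs $Ex+y$ one group at a time, using $b$ running parities and one query per selected pair. It is correct whenever $(RY+ZB)x=0$, which has probability at least $2^{-2\lambda}\ge2^{-\ell}$.
\end{proof}

\section{Other time-space tradeoff lower bounds}\label{sec:other}

\subsection{Multiplication by a fixed integer}

In~\cite[Corollary 4.5]{BHK26}, about $2^{n/3}$ of the $2^n$ multipliers $a$ are shown to make $x\mapsto ax$ hard. We show that nearly all of them do, for uniformly random $x$.

\begin{corollary}
Let $n$ be sufficiently large. For all but a $2^{-n/17}$ fraction of the integers $0\le a<2^n$, the following holds for every $S$ and every $0\le\ell\le n/50$. A space $S$ quantum algorithm that computes $ax$ with probability at least $2^{-\ell}$, for uniform $0\le x<2^n$, makes $\Omega(n^2/(S+\ell))$ queries.
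\end{corollary}

\begin{proof}
Let $r=\floor{n/4}$ and $w=2r$. Dietzfelbinger~\cite{Die96} proved that, for independent uniform $a_0,b\in[0,2^w)$, the maps
\begin{equation}\label{eq:mult}
u\mapsto\big\lfloor((a_0u+b)\bmod2^w)/2^r\big\rfloor
\end{equation}
form a strongly universal family from $r$ bits to $r$ bits.

All but a $2^{-r}$ fraction of inputs can be written uniquely as $x=2^j(x_0+2^w(u+2^rx_1))$ with $j<r$, $x_0<2^w$ odd, and $u<2^r$. Fixing $(j,x_0,x_1)$ partitions these inputs into subcubes with free part $u$. Write $a\equiv a_0+2^wa_1\pmod{2^{2w}}$ with $a_0,a_1\in[0,2^w)$. Then
\[
\floor{ax/2^{j+w}}\equiv a_0u+b\pmod{2^w},\qquad b=a_1x_0+\floor{a_0x_0/2^w}+2^ra_0x_1 .
\]
For uniform $a$, the residue of $b$ is uniform and independent of $a_0$, because $x_0$ is odd. So on each subcube, $r$ fixed bits of $ax$ form a random member of the family~\eqref{eq:mult}.

By Theorem~\ref{thm:main} with $\eps=\frac12$, that member is exceptional with probability at most $2^{-r/2}$. By Markov's inequality, for all but a $2^{-r/4}\le2^{-n/17}$ fraction of $a$, the subcubes with an exceptional member have total measure at most $2^{-r/4}$. Fix such an $a$. Since $2^{-r}+2^{-r/4}\le2^{-\ell-1}$, the algorithm succeeds with probability at least $2^{-\ell-1}$ on some subcube whose member is not exceptional. Restricting the algorithm to that subcube costs $O(\log n)$ extra qubits. As $\ell+1\le r/10$, Theorem~\ref{thm:main} gives the bound.
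\end{proof}

\subsection{Approximate evaluation}

Because Theorem~\ref{thm:weight} allows arbitrary tests, the tradeoff also holds for algorithms that get only $51\%$ of the output bits right.

\begin{corollary}
For all $\eps,\gamma\in(0,\frac12]$ there is a $c>0$ such that the following holds if $\hash$ has slack $d$ and $m,\Delta\ge1/c$. For all but a $2^{-(1-\eps)d}$ fraction of $h\in\hash$, and whenever $S+\ell\le cm$, consider any space $S$ quantum algorithm that writes each coordinate exactly once. If its output agrees with $h(x)$ in at least $(\frac12+\gamma)m$ coordinates with probability at least $2^{-\ell}$, then $T\ge cm\Delta/(S+\ell)$.
\end{corollary}

\begin{proof}
Take $\alpha$ and $h$ as in Lemma~\ref{lem:key}. Put $t=\floor{\alpha\Delta}$, $k=\ceil{16(S+\ell)/\gamma^2}$, and $r=\floor{\gamma m/(2k)}$. For small $c$ we have $t,r\ge1$ and $k\le\alpha m$, and it suffices to show that $T>rt$.

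Suppose not, and cut the algorithm into $r$ segments of at most $t$ queries. Split the outputs of each segment into consecutive batches of size $k$, discarding the remainder. At most $rk\le\gamma m/2$ outputs are discarded. So if $(\frac12+\gamma)m$ outputs are correct, some batch has at least $(1+\gamma)k/2$ correct outputs.

The strings that agree with a batch this well form a $(k,e^{-\gamma^2k/2})$-test. There are at most $m^2$ choices of a segment and a batch number. Replace the segment's initial state as in Lemma~\ref{lem:segments} and apply Theorem~\ref{thm:weight}. The success probability is then at most $m^2\cdot2^S\cdot2e^{-\gamma^2k/4}\le2^{3S+1}e^{-4(S+\ell)}<2^{-\ell}$, a contradiction.
\end{proof}

\end{document}
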